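\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\slh}{\hat{\mathfrak{sl}}(2)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\epsilon}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}

\begin{document}
\title[A direct proof of the semi-infinite construction]
{Fused currents and a direct proof of the semi-infinite construction
for $U_q(\slh)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, for every positive level and every dominant weight,
of the theorem of Ding and Feigin that realizes the irreducible integrable
modules of $U_q(\slh)$ on semi-infinite monomials. All Drinfeld generators
are defined on these monomials by closed formulas, and their relations are
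checked directly. The monomial basis, the functional model and the quantum
integrability condition for the commutative current are obtained at the
same time.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction.}

The current $e(z)$ of $\slh$ commutes with itself, and integrability at
level $k$ forces $e(z)^{k+1}=0$ \cite{LP}. These two properties lead to a
description of the whole module by semi-infinite monomials in the modes of
$e(z)$ \cite{FS,P}. Ding and Feigin \cite{DF2} found a commutative current
$\bar x(z)$ in $U_q(\slh)$, for which the condition becomes
\[
 \bar x(z)\bar x(q^2z)\cdots\bar x(q^{2k}z)=0 .
\]
Their main theorem concerns the space $\bar V_{l,k}$ of semi-infinite
monomials subject to this relation. It says that $U_q(\slh)$ acts on
$\bar V_{l,k}$, with $\bar x(z)$ acting by multiplication, and that the
result is the irreducible module $V_{l,k}$.

The argument of \cite{DF2} (we follow the arXiv version) has several layers.
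The relation above comes from the theorem of Ding and Miwa \cite{DM}, which
rests on the level one modules of \cite{FJ} and on the Drinfeld
comultiplication. Completeness of the relations is deduced by comparing
characters with the known case $q=1$. The natural formula for a negative
Heisenberg generator is an infinite sum, so the action is defined by a
rewriting procedure, whose consistency is referred to \cite{FS}. This is
done at level one, and the higher levels are stated by analogy. Later
treatments of the subspace generated from the highest weight vector use
intertwining operators at $q=1$ \cite{CLM}, or quasi-particles in tensor
products of level one modules \cite{K}.

We work on $\bar V_{l,k}$ alone. Let $X_j(z)$ be the fused current, that is,
the product of $j$ copies of the commutative current at points in geometric
progression with ratio $q^2$. We define $E(z)$ and $x^-(z)$ by
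\[
 X_k(z)=\mathrm{const}\cdot E(z)\,G_{k+1}(z),\qquad
 x^-(z)=\mathrm{const}\cdot E(qz)^{-1}X_{k-1}(z)\,G_k(z)^{-1},
\]
where the $G_j(z)$ are explicit operators of substitution in the monomials.
The equation $X_{k+1}=0$ implies that $E(z)$ is a power series with
commuting coefficients, and its logarithm gives the negative Heisenberg
generators. A progression of length $k-1$ can be prolonged at either end,
and this gives the two delta functions in $[x^+(z),x^-(w)]$. The only
outside input is the standard description of $U_q(\slh)$ and $V_{l,k}$ by
generators and relations. No characters, tensor products, intertwining
operators or results at $q=1$ are needed, and the vanishing of $X_{k+1}$ on
$V_{l,k}$ is a consequence of the proof.

Several ideas are borrowed. Identities of the above shape are known to hold
in integrable modules, by \cite{LP} for $q=1$ and by \cite{DF1}, through the
Drinfeld comultiplication, for generic $q$. Here they serve as definitions.
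The plan of building a standard module from a vertex operator formula goes
back, for $q=1$, to Primc \cite{P}, and for $k=1$ our formulas are those of
\cite{FJ}. Lemma \ref{finite} is contained in \cite{FJMM}, where it is
proved with Macdonald polynomials. We keep the usual spanning argument and
obtain independence from the leading term of one shuffle product in the
sense of \cite{FO}, a $q$-analogue of the symmetrized products of
\cite{CGT}. Splitting a monomial into $k$ monomials of level one is also a
familiar device; see \cite{T}.

\section{$U_q(\slh)$ and its commutative current}

As in \cite{DF2}, $q$ is generic: the ground field is
$\F=\mathbb C(q^{1/2})$. Fix integers $k\ge1$ and $0\le l\le k$, and put
\[
 [n]=\frac{q^n-q^{-n}}{q-q^{-1}},\quad \{n\}=q^n+q^{-n},\quad
 p_j(y)=(1-q^jy)(1-q^{-j}y),\quad \delta(y)=\sum_{n\in\Z}y^n .
\]
Note that $p_j(y)=y^2p_j(1/y)$.

\begin{defn}
The algebra $U$, which is $U_q(\slh)$ at level $k$ in the realization of
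\cite{Dr,B}, has generators $K^{\pm1}$, $b_r$ $(r\in\Z\setminus\{0\})$ and
the coefficients of $x^\pm(z)=\sum_{n\in\Z} x_n^\pm z^{-n}$. The relations,
with $m,n>0$, are
\begin{gather}
 Kb_r=b_rK,\qquad Kx^\pm(z)K^{-1}=q^{\pm2}x^\pm(z),\tag{R1}\\
 [b_m,b_n]=[b_{-m},b_{-n}]=0,\qquad
 [b_m,b_{-n}]=\delta_{m,n}\,nq^{kn}[kn]/[2n],\tag{R2}\\
 [b_r,x^+(z)]=z^rx^+(z),\qquad [b_r,x^-(z)]=-q^{k|r|}z^rx^-(z),\tag{R3}\\
 (z-q^{\pm2}w)\,x^\pm(z)x^\pm(w)\ \text{ is antisymmetric in }z,w,\tag{R4}\\
 (q-q^{-1})[x^+(z),x^-(w)]
 =\delta(q^kw/z)\Psi^+(w)-\delta(q^{-k}w/z)\Psi^-(w),\tag{R5}
\end{gather}
where
\[
 \Psi^\pm(w)=K^{\pm1}\exp\Big(\pm\sum_{n>0}
 \frac{q^{-kn}(q^{2n}-q^{-2n})}{n}\,b_{\pm n}w^{\mp n}\Big).
\]
\end{defn}

In the customary notation, $a_r=q^{-k|r|/2}[2r]\,b_r/r$,
$\Psi^+(w)=\psi(q^{k/2}w)$ and $\Psi^-(w)=\varphi(q^{-k/2}w)$. The algebra
is graded by $\deg x_n^\pm=\deg b_n=n$. The current of Ding and Feigin is
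\[
 \bar x(z)=\sum_n\bar x_nz^{-n}=x^+(z)\kappa(z),\qquad
 \kappa(z)=\exp\Big(\sum_{n>0}\frac{1-q^{2n}}{n}\,b_nz^{-n}\Big),
\]
where $\kappa(z)$ is their $k^-(z)$.

The Chevalley generators are $e_1=x_0^+$, $f_1=x_0^-$, $e_0=x_1^-K^{-1}$ and
$f_0=Kx_{-1}^+$. The standard presentation of an irreducible integrable
module \cite[3.5.6 and 6.2.3]{L} therefore reads as follows.

\begin{thm}\label{standard}
Let a graded $U$-module be generated by a homogeneous vector $v\ne0$ with
\[
 Kv=q^lv,\qquad x_0^+v=x_1^-v=0,\qquad
 (x_0^-)^{l+1}v=(x_{-1}^+)^{k-l+1}v=0 .
\]
Then it is the irreducible integrable module $V_{l,k}$ of highest weight
$(k-l)\Lambda_0+l\Lambda_1$.
\end{thm}

We use two elementary rules for formal series. First, if $[L,Y]=cY$ with a
scalar series $c$, then $e^LYe^{-L}=e^cY$. When $L$ and $c$ are power series
in a variable without constant term, the converse follows by taking the
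logarithm of $\operatorname{Ad}e^L$.

Second, call a series in $z_1,\dots,z_n$ with vector coefficients
\emph{regular} if all its exponents are bounded below. Each of its
homogeneous parts is a Laurent polynomial. So if it vanishes on several
distinct hyperplanes $z_i=cz_j$, it equals $DQ$, where $D$ is the product of
the forms $z_i-cz_j$ and $Q$ is regular. Its product with $1/D$ is then $Q$,
\emph{in whichever region $1/D$ is expanded}. We call this the division
rule.

\section{Semi-infinite construction and functional model}

Let $A=\F[x_n:n\in\Z]$ be a polynomial ring, $x(z)=\sum x_nz^{-n}$, and
\[
 X_j(z)=x(q^{1-j}z)\,x(q^{3-j}z)\cdots x(q^{j-1}z),\qquad X_0(z)=1 .
\]
Thus
\begin{equation}\label{prolong}
 x(q^{\pm(j+1)}z)\,X_j(z)=X_{j+1}(q^{\pm1}z).
\end{equation}
Every monomial with $j$ factors occurs in $X_j(z)$, because its coefficient
is a power of $z$ times a nonempty sum of powers of $q$.

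Put $\ep_n=l$ for even $n$ and $\ep_n=k-l$ for odd $n$. For $N\in\Z$, let
$W_N$ be the quotient of $A$ by the relations
\[
 x_n=0\quad(n\ge N),\qquad x_{N-1}^{\ep_{N-1}+1}=0,\qquad X_{k+1}(z)=0 .
\]
The first relations make each coefficient of the last one a finite sum. For
$\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ write
$x_\lambda=\prod_i x_{N-1-\lambda_i}$. Call $\lambda$ \emph{admissible} if
$\lambda_i-\lambda_{i+k}\ge2$ for $i\le n-k$ and at most $\ep_{N-1}$ parts
are zero.

\begin{lemma}\label{finite}
Let $\ep=\ep_{N-1}$.

{\rm(a)} The graded dual of the span of the monomials with $n$ factors in
$W_N$ is the space of symmetric polynomials $f(t_1,\dots,t_n)$ that vanish
on both subspaces
\begin{equation}\label{zeros}
 t_1=q^2t_2=\dots=q^{2k}t_{k+1},\qquad\quad t_1=\dots=t_{\ep+1}=0 .
\end{equation}
A condition involving more than $n$ variables is omitted. The value of $f$
on $x_\lambda$ is its coefficient of $t^\lambda$.

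{\rm(b)} The $x_\lambda$ with $\lambda$ admissible form a basis of $W_N$.
\end{lemma}

\begin{proof}
(a) Encode a functional $\xi$ on $\F[x_{N-1},x_{N-2},\dots]$ by
$f=(t_1\cdots t_n)^{N-1}\xi(x(t_1)\cdots x(t_n))$. The two conditions say
that $\xi$ kills all multiples of the coefficients of $X_{k+1}(z)$ and all
multiples of $x_{N-1}^{\ep+1}$.

(b) If $\lambda_i-\lambda_{i+k}\le1$, a coefficient of $X_{k+1}(z)$ expresses
the product of the corresponding $k+1$ factors through the other products
with the same sum of indices. This increases $\sum\lambda_j^2$ and preserves
$n$ and $\sum\lambda_j$, so the process stops. Monomials with more than $\ep$
zero parts vanish. Hence the admissible monomials span.

Now let $\lambda$ be admissible. Give $i$ the colour $c_i\in\{1,\dots,k\}$
congruent to $i$ modulo $k$, and put
$\mu_i=\lambda_i-2\lfloor(n-i)/k\rfloor$. Then $\mu_i\ge\mu_{i+k}$, and
$\mu_i=\lambda_i$ for the last index of each colour. So all $\mu_i\ge0$, and
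zeros occur in at most $\ep$ colours. Set
\[
 f_\lambda=\sum_{\sigma\in S_n}\sigma\Bigg(t^\mu
 \prod_{i\ne j,\ c_i=c_j}(t_i-q^2t_j)
 \prod_{c_i<c_j}\frac{t_i-q^2t_j}{t_i-t_j}\Bigg).
\]
This is a polynomial, since its product with $\prod_{i<j}(t_i-t_j)$ is an
antisymmetric polynomial. Each summand assigns a colour and an exponent
$\mu_i$ to each variable.

At a generic point of the first subspace in \eqref{zeros}, a nonzero summand
would give strictly decreasing colours to $t_1,\dots,t_{k+1}$, and there are
only $k$ colours. For the second subspace, multiply $t_1,\dots,t_{\ep+1}$ by
$s$ and set $s=0$. The fractions have no pole there. The polynomial factor
vanishes, because either two of these variables have the same colour or one
has a positive exponent. So $f_\lambda$ is a functional on $W_N$.

Order monomials lexicographically, with $t_1>t_2>\cdots$, and define the
leading term of a quotient as the quotient of the leading terms. In any
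summand, each fraction has leading term $1$ or $q^2$. If the variables of one
colour are $t_{i_1},\dots,t_{i_r}$ with $i_1<\dots<i_r$, their factors
$t_i-q^2t_j$ contribute
\[
 (-q^2)^{r(r-1)/2}\,t_{i_1}^{2r-2}t_{i_2}^{2r-4}\cdots t_{i_r}^{0}.
\]
The product of this with $\sigma(t^\mu)$ is largest when the exponents
$\mu_i$ of that colour are assigned in decreasing order. The total exponents
are then the parts of $\lambda$ of that colour. Thus the leading monomial of
a summand is at most a permutation of $t^\lambda$, hence at most
$t^\lambda$, with equality for $\sigma=1$. All leading coefficients are
powers of $q$ times a common sign, so they do not cancel. Therefore
$f_\lambda$ has leading monomial $t^\lambda$, and the pairing of the
$f_\lambda$ with the admissible monomials is triangular with nonzero
diagonal.
\end{proof}

\begin{defn}[\cite{DF2}]
A semi-infinite monomial is a formal commutative product
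$\prod_{n\in\Z}x_n^{m_n}$ with $m_n\ge0$, $m_n=0$ for $n\ll0$ and
$m_n=\ep_n$ for $n\gg0$. The tails are the monomials
$\tau_N=\prod_{n\ge N}x_n^{\ep_n}$. The space $\bar V=\bar V_{l,k}$ is the
$A$-module spanned by the semi-infinite monomials, subject to
\[
 x_n\tau_N=0\quad(n\ge N),\qquad X_{k+1}(z)\bar V=0 .
\]
\end{defn}

As before, the first relations make all sums in the second finite.

\begin{prop}\label{basis}
The map $a\mapsto a\tau_N$ identifies $W_N$ with $A\tau_N\subset\bar V$. The
semi-infinite monomials with $m_n+m_{n+1}\le k$ for all $n$ form a basis of
$\bar V$. In particular $\tau_N\ne0$.
\end{prop}

\begin{proof}
In $W_{N+1}$ we have $x_{N-1}^{\ep_{N-1}+1}x_N^{\ep_N}=0$. Indeed, every
other monomial in the same coefficient of $X_{k+1}(z)$ contains
$x_N^{\ep_N+1}$ or some $x_n$ with $n>N$. Hence multiplication by
$x_N^{\ep_N}$ is a well-defined map $W_N\to W_{N+1}$. In $\bar V$ we have
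$x_{N-1}^{\ep_{N-1}+1}\tau_N=x_{N-1}\tau_{N-1}=0$. So $\varinjlim W_N$ and
$\bar V$ have the same generators and equivalent relations, with $1\in W_N$
corresponding to $\tau_N$. The maps $W_N\to W_{N+1}$ send the bases of Lemma
\ref{finite} injectively into one another, and the union of these bases is
the stated set.
\end{proof}

We turn to the action. Grade $\bar V$ by $\deg\tau_0=0$ and $\deg x_n=n$.
Define operators $h$, $T$ and $b_r$ $(r>0)$ on $\bar V$ by
\begin{align*}
 [h,x_n]&=2x_n, & Tx_n&=x_{n-2}T, & [b_r,x_n]&=x_{n+r},\\
 h\tau_N&=(\ep_N-kN)\tau_N, & T\tau_N&=\tau_{N-2}, & b_r\tau_N&=0 .
\end{align*}
These rules respect $\tau_N=x_N^{\ep_N}\tau_{N+1}$ and the relations of
$\bar V$. For $b_r$ this follows from $x_{N+r}\tau_{N+1}=0$ and
\begin{equation}\label{bX}
 [b_r,X_j(z)]=\frac{[jr]}{[r]}\,z^rX_j(z).
\end{equation}
The operator $T$ is invertible, $hT=T(h+2k)$, and the $b_r$ commute with $h$,
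$T$ and each other. Put
\[
 G_j(z)=Tz^{h+k}\exp\Big(-\sum_{n>0}\frac{\{jn\}}{n}\,b_nz^{-n}\Big).
\]
A given vector is killed by all monomials of sufficiently high degree in the
$b_r$. So $G_j(z)^{\pm1}$ and $\kappa(z)^{\pm1}$ take each vector to a
Laurent polynomial in $z$. The definitions give
\begin{gather}
 G_j(z)^{-1}x(u)=\frac{x(u)\,G_j(z)^{-1}}{p_j(z/u)},\qquad
 \kappa(z)^{-1}x(u)=\frac{1-u/z}{1-q^2u/z}\,x(u)\,\kappa(z)^{-1},
 \label{Gx}\\
 G_j(z)^{-1}\tau_N=z^{kN+\ep_{N+1}}\tau_{N+2},\label{Gtau}
\end{gather}
with both fractions expanded in $u/z$. Since
$\deg\tau_N-\deg\tau_{N+2}=kN+\ep_{N+1}$, the coefficient of $z^{-n}$ in
$G_j(z)^{-1}$ has degree $n$. The same will therefore hold for all the
currents defined below.

Let $C=[k]!/([l]!\,[k-l]!)$. The next lemma produces the negative half of the
Heisenberg algebra.

\begin{lemma}\label{E}
The operator $E(z)=C^{-1}X_k(z)G_{k+1}(z)^{-1}$ is a power series in $z$ with
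constant term $1$. Its coefficients commute with $h$, $T$ and each other,
and
\begin{equation}\label{Ex}
 E(z)x(u)E(z)^{-1}=\frac{x(u)}{p_{k+1}(z/u)},\qquad
 [b_n,E(z)]=\frac{[kn]}{[n]}\,z^nE(z)\quad(n>0),
\end{equation}
where the first fraction is expanded in $z/u$.
\end{lemma}

\begin{proof}
A monomial with $j$ factors that does not kill $\tau_{N+2}$ has all indices
at most $N+1$, and at most $\ep_{N+1}$ of them equal $N+1$. Hence
\begin{equation}\label{order}
 X_j(z)\tau_{N+2}\in z^{-jN-\ep_{N+1}}\,\bar V[[z]].
\end{equation}
For $j=k$ only $x_N^{\ep_N}x_{N+1}^{\ep_{N+1}}$ contributes to the lowest
power. Its coefficient is the elementary symmetric function of degree
$\ep_{N+1}$ in $q^{1-k},q^{3-k},\dots,q^{k-1}$, which is $C$. With
\eqref{Gtau}, this shows that $E(z)\tau_N\in\tau_N+z\bar V[[z]]$.

By \eqref{Gx},
\[
 E(z)\,x(u_1)\cdots x(u_n)\tau_N
 =\frac{x(u_1)\cdots x(u_n)\,E(z)\tau_N}{\prod_i p_{k+1}(z/u_i)},
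\]
expanded in the $u_i/z$. The numerator is regular. By \eqref{prolong} and
$X_{k+1}=0$, it vanishes at $u_i=q^{\pm(k+1)}z$. The division rule lets us
expand in the $z/u_i$ instead. The coefficients of
$x(u_1)\cdots x(u_n)\tau_N$, for all $n$ and $N$, span $\bar V$. Hence $E(z)$
is a power series with constant term $1$, and the first formula in
\eqref{Ex} holds. The second is \eqref{bX}.

Both $X_k(z)$ and $G_{k+1}(z)$ raise $h$ by $2k$, and both are multiplied by
$z^{-2k}$ under conjugation by $T$. So $E(z)$ commutes with $h$ and $T$.
Finally, by \eqref{Ex}, conjugation by $E(z)$ multiplies $X_k(w)$ and
$G_{k+1}(w)$ by the same series
\[
 \exp\Big(\sum_{n>0}\frac{\{(k+1)n\}\,[kn]}{n\,[n]}\,(z/w)^n\Big).
\]
It therefore fixes $E(w)$.
\end{proof}

We can now define the remaining generators, $K$, $b_{-n}$ and $x^\pm(z)$, by
\begin{equation}\label{action}
\begin{gathered}
 K=q^h,\qquad \sum_{n>0}\frac{q^{-kn}\{n\}}{n}\,b_{-n}z^n=\log E(z),\\
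 x^+(z)=x(z)\kappa(z)^{-1},\qquad
 x^-(z)=\frac{[k]}{C}\,E(qz)^{-1}X_{k-1}(z)\,G_k(z)^{-1}.
\end{gathered}
\end{equation}
On any given vector, every coefficient in these formulas is a finite sum.

\begin{prop}\label{relations}
These operators satisfy {\rm(R1)--(R5)}.
\end{prop}

\begin{proof}
(R1) follows by counting eigenvalues of $h$, and (R2) follows from Lemma
\ref{E} by taking logarithms.

\smallskip
(R3). By \eqref{bX}, \eqref{Ex} and (R2), each factor $Y(z)$ of $x^\pm(z)$
satisfies
\[
 [b_1,Y(z)]=\alpha\,zY(z),\qquad
 [b_{-1},Y(z)]=\frac{q^k\beta}{[2]}\,z^{-1}Y(z),
\]
with the following values:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 Y(z)& X_j(z)&\kappa(z)^{-1}&E(qz)^{-1}&G_k(z)^{-1}\\ \hline
 \alpha&[j]&0&-q[k]&0\\
 \beta&\{k+1\}[j]&(1-q^2)[k]&0&-\{k\}[k]
\end{array}
\]
The formulas for $b_{\pm n}$ are the same, with $q,z$ replaced by $q^n,z^n$
in the scalar factors. So (R3) amounts to the identities
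\begin{gather*}
 \{k+1\}+(1-q^2)[k]=q^{-k}[2],\\
 [k-1]-q[k]=-q^k,\qquad \{k+1\}[k-1]-\{k\}[k]=-[2].
\end{gather*}
Exponentiating (R3), we obtain, with expansion in $w/z$,
\begin{equation}\label{xE}
\begin{aligned}
 x^+(z)E(qw)^{-1}&=(1-q^{-k}w/z)^{-1}(1-q^{2-k}w/z)^{-1}E(qw)^{-1}x^+(z),\\
 x^-(z)E(qw)^{-1}&=(1-w/z)(1-q^2w/z)\,E(qw)^{-1}x^-(z).
\end{aligned}
\end{equation}

\smallskip
(R4). By \eqref{Gx},
\[
 (z-q^2w)x^+(z)x^+(w)=(z-w)\,x(z)x(w)\kappa(z)^{-1}\kappa(w)^{-1},
\]
which is antisymmetric. By \eqref{Gx} and \eqref{xE}, the series
$(z-q^{-2}w)x^-(z)x^-(w)$ is a constant multiple of
\[
 (z-w)\,\rho(z/w)\,E(qz)^{-1}E(qw)^{-1}X_{k-1}(z)X_{k-1}(w)\,
 G_k(z)^{-1}G_k(w)^{-1},
\]
where $\rho(y)=p_2(1/y)\big/\prod_{i=1}^{k-1}p_{2i}(y)$. Away from $zw=0$,
the poles of $\rho(z/w)$ are simple and lie at $z=q^{\pm2i}w$ with
$2\le i\le k-1$. There $X_{k-1}(z)$ contains the factors
$x(q^{\pm k}w)x(q^{\pm(k+2)}w)$, whose product with $X_{k-1}(w)$ is
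$X_{k+1}(q^{\pm2}w)=0$. By the division rule, the choice of expansion of
$\rho$ does not matter. Interchanging $z$ and $w$ multiplies $\rho(z/w)$ by
$(z/w)^{2k}$ and $G_k(z)^{-1}G_k(w)^{-1}$ by $(w/z)^{2k}$. So the expression
is antisymmetric.

\smallskip
(R5). The factors from \eqref{Gx} telescope:
\[
 \kappa(z)^{-1}X_{k-1}(w)
 =\frac{1-q^{2-k}w/z}{1-q^kw/z}\,X_{k-1}(w)\kappa(z)^{-1}.
\]
Together with \eqref{xE} and \eqref{Gx}, this shows that $x^+(z)x^-(w)$ and
$x^-(w)x^+(z)$ are the expansions, in $w/z$ and in $z/w$ respectively, of
$[k]\,P(z,w)/p_k(w/z)$, where
\[
 P(z,w)=C^{-1}E(qw)^{-1}x(z)X_{k-1}(w)\,G_k(w)^{-1}\kappa(z)^{-1}
\]
is regular on each vector. By partial fractions, the two expansions of
$1/p_k(y)$ differ by
$\big(q^k\delta(q^ky)-q^{-k}\delta(q^{-k}y)\big)/(q^k-q^{-k})$. It remains to
check that $q^{\pm k}P(q^{\pm k}w,w)=\Psi^\pm(w)$. By \eqref{prolong} and the
definition of $E$,
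\[
 P(q^{\pm k}w,w)=E(qw)^{-1}E(q^{\pm1}w)\;
 G_{k+1}(q^{\pm1}w)\,G_k(w)^{-1}\kappa(q^{\pm k}w)^{-1}.
\]
The factors involving $T$ and $h$ give
$Tq^{\pm(h+k)}T^{-1}=q^{\mp k}K^{\pm1}$. In the exponents, the coefficients
of $b_{-n}w^n/n$ and of $b_nw^{-n}/n$ are obtained by $q\mapsto q^n$ from
\[
 q^{-k}(q+q^{-1})(q^{\pm1}-q)\qquad\text{and}\qquad
 -q^{\mp1}\{k+1\}+\{k\}-q^{\mp k}(1-q^2).
\]
For the upper sign these equal $0$ and $q^{-k}(q^2-q^{-2})$. For the lower
sign they equal $-q^{-k}(q^2-q^{-2})$ and $0$. These are the coefficients in
$\Psi^\pm(w)$.
\end{proof}

\begin{thm}[Ding--Feigin]\label{main}
For all $k\ge1$ and $0\le l\le k$, the algebra $U_q(\slh)$ acts on
$\bar V_{l,k}$ so that $\bar x_n$ is multiplication by $x_n$. This module is
isomorphic to $V_{l,k}$, with highest weight vector $\tau_0$. The
semi-infinite monomials $x_{i_1}x_{i_2}\cdots$ with $i_1\le i_2\le\cdots$ and
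$i_{j+k}-i_j\ge2$ form a basis of it.
\end{thm}

\begin{proof}
Proposition \ref{relations} gives the action, and
$\bar x(z)=x^+(z)\kappa(z)=x(z)$ by \eqref{action}. Proposition \ref{basis}
gives the basis. We verify the hypotheses of Theorem \ref{standard} for
$v=\tau_0$.

By \eqref{Gtau} and \eqref{order}, $x^-(z)\tau_N\in z^N\bar V[[z]]$, that is,
$x_n^-\tau_N=0$ for $n>-N$. In particular $x_1^-\tau_0=0$. All $b_r$ with
$r>0$ kill the vectors $x_N^j\tau_{N+1}$, so
$(x_N^+)^j\tau_{N+1}=x_N^j\tau_{N+1}$. This is $\tau_N$ for $j=\ep_N$ and
zero for $j=\ep_N+1$.

By (R1) and (R5), the operators $x_N^+$, $x^-_{-N}$ and $q^{kN}K$ satisfy the
relations of $U_q(\mathfrak{sl}(2))$. The vector $\tau_{N+1}$ is killed by
$x^-_{-N}$ and has eigenvalue $q^{-\ep_N}$ under $q^{kN}K$. Hence
$\tau_{N+1}$ and $\tau_N$ are the lowest and the highest vector of an
irreducible $U_q(\mathfrak{sl}(2))$-module of dimension $\ep_N+1$. The cases
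$N=0$ and $N=-1$ give the remaining equations of Theorem \ref{standard}. It
also follows that $U\tau_N=U\tau_{N+1}$ for every $N$. So $U\tau_0$ contains
all tails. It is stable under the $\bar x_n$, and therefore equals $\bar V$.
\end{proof}

In particular, on $V_{l,k}$ the current $\bar x(z)$ commutes with itself and
satisfies $\bar x(z)\bar x(q^2z)\cdots\bar x(q^{2k}z)=0$. Let
$W_{l,k}\subset V_{l,k}$ be the subspace generated from the highest weight
vector by the $\bar x_n$. Theorem \ref{main} and Proposition \ref{basis}
identify it with $W_0$. Lemma \ref{finite}(a) with $N=0$ then gives the
functional model of \cite{DF2}.

\begin{thm}
The space $W_{l,k}$ is the quotient of $\F[\bar x_{-1},\bar x_{-2},\dots]$ by
the ideal generated by $\bar x_{-1}^{\,k-l+1}$ and the coefficients of
$\bar x(z)\bar x(q^2z)\cdots\bar x(q^{2k}z)$, with $\bar x_n$ set to zero for
$n\ge0$. Under the pairing
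\[
 \langle f\,dt_1\cdots dt_n,\ \bar x_{i_1}\cdots\bar x_{i_n}\rangle
 =\operatorname*{Res}_{t_1=\dots=t_n=0}
 f\,t_1^{i_1}\cdots t_n^{i_n}\,dt_1\cdots dt_n ,
\]
the $n$-particle part of its graded dual consists of the forms in which $f$
is a symmetric polynomial vanishing both for
$t_1=q^2t_2=\dots=q^{2k}t_{k+1}$ and for $t_1=\dots=t_{k-l+1}=0$.
\end{thm}

We end with the example in which the infinite sums arise in \cite{DF2}. For
$k=1$ and $l=0$, formula \eqref{action} reads
\[
 \exp\Big(\sum_{n>0}\frac{1+q^{-2n}}{n}\,b_{-n}z^n\Big)\,x_1x_3x_5\cdots
 =\sum_{j\ge0}z^j\,x_{1-j}x_3x_5\cdots .
\]
Rescale $b_{-1}$ so that its commutator with $x_n$ is $x_{n-1}$. It then
sends $x_1x_3x_5\cdots$ to $(q^2+q^{-2})^{-1}x_0x_3x_5\cdots$. This agrees
with the value found in \cite{DF2} by summing a geometric series under a
restriction on $q$. Formula \eqref{action} gives every $b_{-n}$, at every
level, with no question of convergence.

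\end{document}
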